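# Rank-One Optimality in Robust MISO Downlink Beamforming: An Exact Threshold and a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider transmit power minimization for an $N$-antenna, $K$-user downlink in which each signal-to-interference-plus-noise ratio (SINR) target $\gamma_k$ must be met over a ball of possible channels. The semidefinite relaxation (SDR) of this problem nearly always has a rank-one solution in experiments, but the known verifiable guarantees require small channel errors. First, we determine, for all $N$ and $K$, exactly which targets make the SDR tight for all channels, error radii and noise powers. For $N\ge K$ the condition is $\sum_k 1/(1+\gamma_k)\le 1$. Next, for arbitrary targets, we convert any SDR solution in closed form into beamformers that use no more power and lose less than $1.31$ bits per user. For a common target $\gamma$, they achieve SINR at least $\gamma-1-\gamma/(1+\gamma^2)$. Finally, we show that no method can guarantee more than $\gamma-1$, so the conversion is asymptotically optimal.

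## I. Introduction

With perfect channel state information (CSI), SINR-constrained power minimization in the multiple-input single-output (MISO) downlink is solved exactly by SDR [1]. Shi, Liu, Xu and Zhang [2] showed that this remains true for receivers that also harvest energy through power splitting. Their proof writes every user's dual slack matrix as one positive definite matrix, common to all users, minus a rank-one term belonging to that user.

When each channel is known only to lie in a ball, the design can be approximated by convex restrictions [3], [4] or by SDR [5]. The SDR returns rank-one solutions in all but rare numerical instances, and explaining this is known as the *rank-one solution mystery* [6]. Sufficient conditions were given in [7]–[9]. As noted in [6], they involve quantities that have no closed form or assumptions that remain unverified. The strongest verifiable result that we know is due to Ma, Pan, So and Chang [6, Theorem 1]. Let $\varepsilon_k$ be the error radius of user $k$, and let $\beta_k$ be the distance from its estimated channel to the span of the other estimates. Then optimal solutions have rank one if

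$$\beta_k^2/\varepsilon_k^2>1+K+(K-1/K)\gamma_k,\quad\forall k.\tag{1}$$

This requires $N\ge K$ and small errors, and it becomes more demanding as the targets grow. Recent work on a related model bounds the rank by the number of active channel scenarios [10]. To our knowledge, no necessary and sufficient condition was known, and neither was any bound on the loss of beamforming when the SDR is not tight.

This paper provides both. We start from the common-matrix decomposition of [2]. Under uncertainty the user-specific terms need not have rank one, but their sum is still dominated by the common matrix. After whitening by that matrix, each stream of user $k$ therefore occupies $\gamma_k/(1+\gamma_k)$ of a dimension, and counting dimensions gives a tightness condition on the targets alone. We then construct a higher-rank instance for every target vector that violates the condition. These instances include $N=2$, so the two-antenna tightness asserted in [7] and quoted in [6] cannot hold without further assumptions. Finally, we give a rounding algorithm whose loss is bounded independently of $N$, $K$, the channels and the radii.

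Several other tools are borrowed. Dual descriptions of the robust SDR appear in [6], [8]. Trace bounds on $\sum_k\gamma_k/(1+\gamma_k)$, with matching constructions by majorization, come from the feasibility theory for perfect CSI [11], [12]. The rank-one extraction formula in our first rounding step is used, with exactly known channels, in [13].

Section II formulates the problem. Sections III and IV establish the sufficiency and the necessity of the tightness condition. Section V treats rounding, Section VI gives examples, and Section VII concludes. The main proofs are in the appendices.

*Notations:* $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix. $\mathcal R(A)$ is the range of $A$, and $e_j$ is the $j$th coordinate vector. The symbols $\succeq$ and $\succ$ refer to the semidefinite order. Logarithms have base two.

## II. System Model and Problem Formulation

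A base station with $N\ge2$ antennas serves $K\ge2$ single-antenna users. User $k$ has noise power $\sigma_k^2>0$, and its channel lies in

$$\mathcal U_k=\{h\in\mathbb C^N:\|h-\bar h_k\|\le\varepsilon_k\},\qquad\varepsilon_k>0.$$

Beamformers $w_1,\dots,w_K$ give it the worst-case SINR

$$\mathrm{SINR}_k=\min_{h\in\mathcal U_k}\frac{|h^Hw_k|^2}{\sum_{j\ne k}|h^Hw_j|^2+\sigma_k^2}.$$

The robust beamforming problem is

$$\min_{\{w_k\}}\ \sum_k\|w_k\|^2\quad\text{s.t.}\quad\mathrm{SINR}_k\ge\gamma_k,\ \forall k.\tag{2}$$

For matrices $W_1,\dots,W_K$, write $W_{-k}=\sum_{j\ne k}W_j$ and $Q_k=W_k/\gamma_k-W_{-k}$. The SDR of (2) is

$$\min_{\{W_k\succeq0\}}\ \sum_k\mathrm{Tr}(W_k)\quad\text{s.t.}\quad h^HQ_kh\ge\sigma_k^2,\ \forall h\in\mathcal U_k,\ \forall k.\tag{3}$$

Problem (3) is also the exact design problem for Gaussian signals with arbitrary covariances $W_k$, rate targets $\log(1+\gamma_k)$, and interference treated as noise [6].

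By the S-lemma [14], the $k$th constraint of (3) holds if and only if some $\tau_k\ge0$ satisfies

$$F_k(h):=h^HW_kh+\tau_k(\|h-\bar h_k\|^2-\varepsilon_k^2)-\gamma_k\sigma_k^2\ \ge\ \gamma_kh^HW_{-k}h,\quad\forall h\in\mathbb C^N.\tag{4}$$

Setting $h=0$ shows that $\tau_k>0$. Since (4) is a linear matrix inequality, (3) is a semidefinite program.

Both problems attain their minima when feasible, and feasibility forces every $W_k\neq0$. We call the SDR *tight* if it has an optimal solution in which every $W_k$ has rank one. Throughout, we use the conventions

$$0<\gamma_1\le\dots\le\gamma_K,\qquad\theta_k=\frac{\gamma_k}{1+\gamma_k},\qquad n=\min\{N,K\}.$$

## III. When Is the Relaxation Tight?

We first put the optimality conditions in the form used in [2]. Let $\mathcal C_k$ be the convex hull of $\{hh^H:h\in\mathcal U_k\}$.

**Lemma 3.1.** A feasible point $\{W_k\}$ of (3) is optimal if and only if there are $\lambda_k\ge0$ and $R_k\in\lambda_k\mathcal C_k$ such that, with $B=I+\sum_jR_j$,

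$$A_k:=B-R_k/\theta_k\succeq0,\qquad A_kW_k=0,\qquad\mathrm{Tr}(R_kQ_k)=\lambda_k\sigma_k^2,\quad\forall k.\tag{5}$$

The same $\{\lambda_k,R_k\}$ then satisfy (5) at every optimal point.

*Proof:* See Appendix A.

With perfect CSI, $R_k$ has rank one, and $B\succ0$ immediately gives $\mathrm{Rank}(W_k)=1$. The next lemma replaces that step by using all users together.

**Lemma 3.2.** Every optimal solution of (3) has the following properties.

1. $\mathcal R(W_k)\subseteq\mathrm{span}\{\bar h_1,\dots,\bar h_K\}$ for all $k$.
2. For any subspaces $L_k\subseteq\mathcal R(W_k)$, not all zero,

$$\sum_k\theta_k\dim L_k<\dim(L_1+\dots+L_K).\tag{6}$$

*Proof:* See Appendix B.

In particular, $\sum_k\theta_k\mathrm{Rank}(W_k)<n$. This leaves little room for additional streams.

**Proposition 3.1.** Suppose that

$$\theta_1+\sum_{k=K-n+2}^K\theta_k\ge n-1\qquad\text{or}\qquad\theta_1+\sum_{k=1}^K\theta_k\ge n.\tag{7}$$

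Then, for all $\{\bar h_k,\varepsilon_k,\sigma_k\}$, every optimal solution of (3) has $\mathrm{Rank}(W_k)=1$ for all $k$.

*Proof:* See Appendix B.

Under (7), problem (2) is therefore solved globally by solving (3) and factoring $W_k=w_kw_k^H$.

## IV. Higher-Rank Optimal Solutions

We now show that (7) cannot be weakened at any target vector.

**Proposition 4.1.** If (7) fails, there are $\{\bar h_k,\varepsilon_k,\sigma_k\}$ for which (3) has a unique optimal solution, and this solution has $\mathrm{Rank}(W_1)=2$. For these data, (2) is infeasible or needs strictly more power than (3).

*Proof:* See Appendix C.

The two propositions give the following characterization.

**Theorem 4.1.** Fix $N$, $K$ and the targets. The SDR is tight on every instance on which it is feasible if and only if (7) holds. For $N\ge K$, condition (7) is equivalent to

$$\sum_{k=1}^K\frac1{1+\gamma_k}\le1.\tag{8}$$

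For a common target $\gamma$, it is equivalent to $\gamma\ge K-1$ when $N\ge K$, and to $\gamma\ge N/(K-N+1)$ when $N<K$.

*Proof:* Only the special forms remain to be checked. If $n=K$, the first inequality in (7) is (8), and the second implies the first. For a common target, the two inequalities read $\gamma\ge n-1$ and $\gamma\ge n/(K-n+1)$. If $n<K$, then $n/(K-n+1)\le n/2\le n-1$. ∎

**Remark 4.1.** Tightness fails on a whole neighborhood of the data in Proposition 4.1. Otherwise, take tight instances converging to those data. For each $\eta>0$, the point $\{(1+\eta)W_k\}$ is eventually feasible for them. A subsequence of their rank-one solutions then converges to an optimal solution of the limiting instance, which contradicts uniqueness.

**Remark 4.2.** Conditions (1) and (7) complement each other. For a common target, Theorem 4.1 allows $\gamma$ in (1) to be replaced by $\min\{\gamma,K-1\}$. Thus $\min_k\beta_k^2/\varepsilon_k^2>K^2+1/K$ ensures tightness at every common target.

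## V. A Suboptimal Solution for Arbitrary Targets

When (7) fails, beamforming can be strictly worse than general-rank transmission. This section bounds the difference from above and below.

### A. Closed-Form Rounding

Algorithm 1 extracts one beam $b_k$ from each $W_k$. Discarding the remainder $D_k$ costs at most one unit of SINR, except possibly for the user $m$ whose covariance has the largest norm. That user may rely on $D_m$ to overcome interference, so we steer the other beams away from the corresponding directions.

> **Algorithm 1: Rounding for problem (2)**
>
> 1. Take a feasible point $\{W_k\}$ of (3), with multipliers $\tau_k$ satisfying (4).
> 2. For every $k$, compute
> $$Z_k=W_k+\tau_kI,\quad g_k=\tau_kZ_k^{-1}\bar h_k,\quad b_k=\frac{W_kg_k}{\sqrt{g_k^HW_kg_k}},\quad D_k=W_k-b_kb_k^H.$$
> 3. Choose $m$ maximizing $\|W_m\|$, and put $\alpha=\dfrac{\|W_m\|}{\gamma_m(\|W_m\|+\tau_m)}$.
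> 4. Output $w_m=b_m$ and $w_k=\dfrac{(I-D_mZ_m^{-1})b_k}{\sqrt{1+\alpha}}$ for $k\ne m$.

Steps 2–4 cost $O(KN^3)$.

**Proposition 5.1.** The output of Algorithm 1 satisfies $\sum_kw_kw_k^H\preceq\sum_kW_k$ and

$$1+\mathrm{SINR}_k\ge\frac{1+\gamma_k}{(1+\gamma_1^{-1})(1+\gamma_1^{-2})},\quad\forall k.\tag{9}$$

For a common target $\gamma$, this gives

$$\mathrm{SINR}_k\ge\gamma-1-\frac{\gamma}{1+\gamma^2}\ge\gamma-\frac32.\tag{10}$$

*Proof:* See Appendix D.

The semidefinite inequality shows that neither the total power nor any per-antenna power increases. Switching off users with small targets makes the rate loss uniform over all targets.

**Corollary 5.1.** Every feasible point of (3) yields beamformers, with no greater total power, such that $\log(1+\mathrm{SINR}_k)>\log(1+\gamma_k)-1.31$ for all $k$.

*Proof:* Let $\gamma_0\approx1.466$ solve $\gamma_0^3=\gamma_0^2+1$. Then $(1+\gamma_0^{-1})(1+\gamma_0^{-2})=1+\gamma_0<2^{1.31}$. Switch off the users with $\gamma_k<\gamma_0$, each of which loses less than $\log(1+\gamma_0)$. The remaining covariances stay feasible, and (9) applies to them. If just one user remains, $b_k$ meets its target by (14) in Appendix D. ∎

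### B. Asymptotic Optimality

The SINR loss in (10) tends to one as $\gamma$ grows. A loss of one is unavoidable, even with a much larger power budget.

**Proposition 5.2.** Let $\gamma=J/r$ for integers $J\ge r\ge1$, and let $0<\eta<1$. There is an instance with $N=K=J+1$ and the following properties.

1. Problem (3) with common target $\gamma-\eta$ has optimal value at most $K$.
2. All beamformers of total power at most $K/\eta$ have $\min_k\mathrm{SINR}_k<\gamma-1+\eta$.

*Proof:* See Appendix E.

Taking $r=1$ shows that the transition in Theorem 4.1 is abrupt. The SINR loss can be nearly one just below the target $K-1$, and it is zero from $K-1$ onward. Taking $J=r=1$ shows that the constant in Corollary 5.1 cannot be reduced below one bit.

## VI. Numerical Examples

We first give a two-antenna example that can be checked by hand. Let $N=K=2$, $\bar h_k=e_k$, $\varepsilon_k^2=\varepsilon^2=0.99$, $\sigma_k^2=1$ and $\gamma_k=1/2$. Then $W_1=W_2=(1-\varepsilon)^{-2}I$ is feasible for (3).

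For beamforming, $\mathrm{SINR}_k>0$ requires $|e_k^Hw_k|>\varepsilon\|w_k\|$, so the other entry of $w_k$ has modulus below $0.1\|w_k\|$. At $h=(0.01,\,0.1\varepsilon)^T\in\mathcal U_1$, we obtain $|h^Hw_1|\le0.02\|w_1\|$ and $|h^Hw_2|\ge0.098\|w_2\|$. Together with the symmetric bounds, this gives $\min_k\mathrm{SINR}_k<0.042$. Hence (2) is infeasible at any power.

Next, Theorem 4.1 places the threshold for $N\ge K$ at the common rate $\log K$. The experiment in [6, Table 1] found six higher-rank instances. They occurred at rates $0.48$ and $0.71$ for $K=3$, at $1.81$ for $K=7$, and at $2.32$ for $K=11$. All lie below the respective thresholds $1.58$, $2.81$ and $3.46$.

Finally, the table evaluates our bounds on the worst-case loss, in bits per user, over all system sizes.

| Common target $\gamma$ | 2 | 4 | 10 | 100 |
|---|---|---|---|---|
| Upper bound (9) | 0.907 | 0.409 | 0.152 | 0.0145 |
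| Lower bound (Proposition 5.2, $\eta\to0$) | 0.585 | 0.322 | 0.138 | 0.0144 |

## VII. Conclusion

We have identified exactly the SINR targets for which the robust downlink SDR is tight on all instances. For all other targets, beamforming remains within $1.31$ bits per user of general-rank transmission, and the worst-case SINR loss tends to one at high common targets. We have not determined the best uniform rate gap, which lies between $1$ and $1.31$ bits.

## Appendix A: Proof of Lemma 3.1

The constraints of (3) can be written as

$$\varphi_k:=\sigma_k^2-\min_{H\in\mathcal C_k}\mathrm{Tr}(HQ_k)\le0.$$

Each $\varphi_k$ is finite and convex. Doubling a feasible point makes all these inequalities strict. An optimal point therefore minimizes $\sum_k\mathrm{Tr}(W_k)+\sum_k\lambda_k\varphi_k$ over the semidefinite cones, for some $\lambda_k\ge0$ with $\lambda_k\varphi_k=0$.

Since $\mathcal C_k$ is compact and convex, every subgradient of $\varphi_k$ comes from a minimizing $H_k\in\mathcal C_k$. For suitable such $H_k$ and $R_k=\lambda_kH_k$, the optimal point thus minimizes the linear function

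$$\sum_k\mathrm{Tr}(W_k)-\sum_k\mathrm{Tr}(R_kQ_k)=\sum_k\mathrm{Tr}(A_kW_k)$$

over the same cones. This gives (5).

Conversely, assume (5). Every feasible $\{W_k'\}$ satisfies

$$\sum_k\mathrm{Tr}(W_k')=\sum_k\mathrm{Tr}(A_kW_k')+\sum_k\mathrm{Tr}(R_kQ_k')\ge\sum_k\lambda_k\sigma_k^2.$$

Equality holds exactly when $\{W_k'\}$ satisfies (5). ∎

## Appendix B: Proofs of Lemma 3.2 and Proposition 3.1

*Lemma 3.2.* Let $\Pi$ be the orthogonal projector onto the span of the $\bar h_k$. Since $\Pi\mathcal U_k\subseteq\mathcal U_k$, the point $\{\Pi W_k\Pi\}$ is feasible. It has smaller cost unless $\mathcal R(W_k)\subseteq\mathcal R(\Pi)$ for all $k$. This proves part 1.

For part 2, put $\tilde R_k=B^{-1/2}R_kB^{-1/2}\succeq0$, and let $P_k$ be the orthogonal projector onto $B^{1/2}L_k$. The relation $A_kW_k=0$ gives $\tilde R_kP_k=\theta_kP_k$, so $\tilde R_k\succeq\theta_kP_k$. Consequently,

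$$\sum_k\theta_kP_k\preceq\sum_k\tilde R_k=I-B^{-1}\prec I.$$

The matrix on the left is nonzero and has rank $\dim(\sum_kL_k)$. Its trace is smaller than its rank, which is (6). ∎

*Proposition 3.1.* Suppose that $\mathrm{Rank}(W_\ell)\ge2$. All ranges $\mathcal R(W_k)$ lie in one space of dimension at most $n$. Taking $\dim L_\ell=2$ and $\dim L_k=1$ for $k\ne\ell$ gives $\theta_\ell+\sum_k\theta_k<n$. Thus the second inequality in (7) fails.

Now choose a set $S$ of $n$ users that contains $\ell$ and $K-n+2,\dots,K$. For $k\in S\setminus\{\ell\}$, choose a line $L_k\subseteq\mathcal R(W_k)$. If these $n-1$ lines are independent, their span meets $\mathcal R(W_\ell)$ nontrivially, and we choose a line $L_\ell$ in the intersection. Otherwise, choose any line $L_\ell\subseteq\mathcal R(W_\ell)$.

In both cases the $n$ lines span at most $n-1$ dimensions. With $L_k=\{0\}$ outside $S$, (6) gives $\sum_{k\in S}\theta_k<n-1$. Since $\theta_1$ is the smallest $\theta_k$, the first inequality in (7) fails too. ∎

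## Appendix C: Proof of Proposition 4.1

It suffices to work in $\mathbb C^n$. If $N>n$, we pad the estimates with zeros, and Lemma 3.2 confines optimal solutions to the first $n$ coordinates. We construct a primal-dual pair in whitened coordinates and recover the channel balls from it.

A *configuration* consists of unit vectors $v_2,\dots,v_K\in\mathbb C^n$, numbers $p_2,\dots,p_K>0$, a rank-two orthogonal projector $P$, and a matrix $X\succeq0$ with $\mathcal R(X)=\mathcal R(P)$. Define

$$P_1=P,\quad\tilde W_1=X,\qquad P_j=v_jv_j^H,\quad\tilde W_j=p_jP_j\quad(j\ge2),$$

$$\Omega=\sum_{j\ge2}\theta_jP_j,\qquad M=I-\theta_1P-\Omega,\qquad\tilde Q_k=\tilde W_k/\gamma_k-\tilde W_{-k}.$$

We call the configuration *admissible* if:

- **(a)** $M\succ0$;
- **(b)** $\mathrm{Tr}(P_k\tilde Q_k)>0$ for all $k$;
- **(c)** the smallest eigenvalue of $Q_1:=M^{1/2}\tilde Q_1M^{1/2}$ is negative and has an eigenvector in $M^{-1/2}\mathcal R(P)$.

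### 1) From an admissible configuration to an instance

Set

$$W_k=M^{1/2}\tilde W_kM^{1/2},\qquad R_k=\theta_kM^{-1/2}P_kM^{-1/2},\qquad\sigma_k^2=\theta_k\mathrm{Tr}(P_k\tilde Q_k)>0.$$

Then $B=M^{-1}$ and $A_k=M^{-1/2}(I-P_k)M^{-1/2}$, so (5) holds with $\lambda_k=1$. We need balls for which $\{W_k\}$ is feasible and $R_k\in\mathcal C_k$.

For each $k$, we choose vectors $f_k,x_k$ and a number $t_k>0$ such that

$$R_k=x_kx_k^H+f_kf_k^H,\quad Q_k+t_kI\succeq0,\quad(Q_k+t_kI)f_k=0,\quad\mathrm{Re}(f_k^Hx_k)=0.$$

For $k\ge2$, take $f_k=0$ and $t_k$ large. For $k=1$, let $-t_1$ be the eigenvalue in (c). Choose an orthonormal basis $u,u'$ of $\mathcal R(P)$ such that $M^{-1/2}u$ is a corresponding eigenvector. Take $f_1=\sqrt{\theta_1}M^{-1/2}u$ and $x_1=\sqrt{\theta_1}M^{-1/2}u'$, adjusting the phase of $u$ to meet the last requirement.

Now define

$$h_k^\pm=x_k\pm f_k,\qquad\bar h_k=x_k+Q_kx_k/t_k,\qquad\varepsilon_k^2=\|Q_kx_k\|^2/t_k^2+\|f_k\|^2.$$

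The radii are positive, since $f_1\ne0$ and $x_k^HQ_kx_k=\sigma_k^2>0$ for $k\ge2$. Because $\mathrm{Re}(f_k^HQ_kx_k)=0$, both $h_k^\pm$ lie on the boundary of $\mathcal U_k$. The average of their outer products is $R_k$, so $R_k\in\mathcal C_k$. They also satisfy

$$Q_kh_k^\pm=t_k(\bar h_k-h_k^\pm).\tag{11}$$

Hence both minimize the convex function $h^HQ_kh+t_k\|h-\bar h_k\|^2$ over $\mathbb C^n$. Being boundary points, both then minimize $h^HQ_kh$ over $\mathcal U_k$. The minimum equals the average of the two values, which is $\mathrm{Tr}(R_kQ_k)=\sigma_k^2$. Thus $\{W_k\}$ is feasible, and it is optimal by Lemma 3.1. By construction, $\mathrm{Rank}(W_1)=2$.

### 2) Uniqueness

Let $W_k'=M^{1/2}\tilde W_k'M^{1/2}$ be any optimal solution. By Lemma 3.1,

$$\tilde W_1'=P\tilde W_1'P,\qquad\tilde W_j'=(p_j+\Delta_j)P_j\quad(j\ge2),\qquad\mathrm{Tr}(R_kQ_k')=\sigma_k^2\quad\forall k,$$

for some real $\Delta_j$. The last equality and feasibility show that both $h_1^\pm$ minimize $h^HQ_1'h$ over $\mathcal U_1$, with value $\sigma_1^2$. First-order optimality and (11) give $Q_1'h_1^\pm=c^\pm Q_1h_1^\pm$ for some scalars $c^\pm$. Multiplying by $(h_1^\pm)^H$ shows that $c^\pm=1$.

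The vectors $h_1^\pm$ span $M^{-1/2}\mathcal R(P)$. Therefore $(\tilde Q_1'-\tilde Q_1)P=0$, and

$$\tilde W_1'-X=\gamma_1\sum_{l\ge2}\Delta_lPP_lP.$$

For $j\ge2$, the equality $\mathrm{Tr}(R_jQ_j')=\mathrm{Tr}(R_jQ_j)$ now becomes

$$\Delta_j=\sum_{l\ge2}\theta_j\big(|v_j^Hv_l|^2+\gamma_1|v_j^HPv_l|^2\big)\Delta_l.$$

The coefficients are nonnegative. By (a), $\gamma_1P\Omega P\preceq\gamma_1(1-\theta_1)P=\theta_1P$. Thus the $l$th column sum of the coefficients is

$$v_l^H(\Omega+\gamma_1P\Omega P)v_l\le1-v_l^HMv_l<1.$$

Taking $\ell_1$ norms gives $\Delta=0$. Hence $W_k'=W_k$ for all $k$.

### 3) Existence of an admissible configuration

Put $d=1-\theta_1=\theta_1/\gamma_1$, $\Theta=\sum_{j\ge2}\theta_j$ and $T=\sum_{j=K-n+2}^K\theta_j\le\Theta$. The failure of (7) means that

$$T<n-2+d,\qquad\Theta<n-2+2d.\tag{12}$$

We use Horn's theorem [15]: if a real vector $\omega$ majorizes a real vector $a$, some real symmetric matrix has spectrum $\omega$ and diagonal $a$. Factoring that matrix as a Gram matrix gives the following consequence. If $\omega\in\mathbb R_+^n$ majorizes $(\theta_2,\dots,\theta_K)$ after padding with zeros, there are **real** unit vectors $v_j$ with $\Omega=\mathrm{diag}(\omega)$.

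In Cases 1 and 2 we use such vectors and set $p_j=\theta_j$. Then $\mathrm{Tr}(P_j\tilde Q_j)=1-v_j^H(X+\Omega)v_j$. So (b) for $j\ge2$ follows from (a) whenever

$$v_j^HXv_j\le\theta_1v_j^HPv_j.\tag{13}$$

**Case 1: $\Theta>n-2$.** For small $\delta>0$, put $b=(n-2)(1-\delta)$ and

$$\omega_1=\max\{T-b,(\Theta-b)/2\},\qquad\omega_2=\Theta-b-\omega_1,\qquad\omega_3=\dots=\omega_n=1-\delta.$$

Then $0\le\omega_2\le\omega_1$. By (12), $\omega_1$ has a limit in $(0,d)$ as $\delta\to0$. Majorization holds for small $\delta$, because $1-\delta\ge\max\{\theta_K,\omega_1\}$, $b+\omega_1\ge T$, and the entries sum to $\Theta$.

Let $\mu_i=d-\omega_i$ for $i=1,2$. The limit of $\mu_1\mu_2$ lies in $(0,d^2)$, so we can fix $\xi\in(0,1)$ with $d^2\xi^2$ above that limit. Take

$$P=e_1e_1^T+e_2e_2^T,\qquad X=\theta_1\big(P+\mathrm i\xi(e_1e_2^T-e_2e_1^T)\big).$$

Since the $v_j$ are real, (13) holds with equality. Moreover,

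$$M=\mathrm{diag}(\mu_1,\mu_2,\delta I_{n-2}),\qquad\tilde Q_1=\mathrm{diag}\left(\begin{bmatrix}\mu_1&\mathrm id\xi\\-\mathrm id\xi&\mu_2\end{bmatrix},-(1-\delta)I_{n-2}\right).$$

This gives (a) and (b). The leading block of $Q_1$ has determinant $\mu_1\mu_2(\mu_1\mu_2-d^2\xi^2)$, so its smaller eigenvalue has a negative limit as $\delta\to0$. The eigenvalues outside this block equal $-\delta(1-\delta)$. Thus (c) holds for small $\delta$.

**Case 2: $\Theta=n-2$.** Here $n\ge3$. For small $s>0$ and $0<\delta<sd$, put

$$\omega_1=s+(n-3)\delta,\qquad\omega=(\omega_1,0,1-s,1-\delta,\dots,1-\delta),$$

$$\kappa=\frac{sd-\delta}{\theta_1(1-s)},\qquad q=\sqrt{1-\kappa}\,e_2+\sqrt\kappa\,e_3,$$

$$P=e_1e_1^T+qq^T,\qquad X=\tfrac12\gamma_1\omega_1e_1e_1^T+\theta_1qq^T.$$

For small $s$, the $n-2$ largest entries of $\omega$ exceed $\theta_K$, and the $n-1$ largest sum to $\Theta$. Majorization therefore holds. Also $\kappa<1$ and $\omega_1<d$, so $X\preceq\theta_1P$ and (13) holds. We have

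$$M=\mathrm{diag}(d-\omega_1,\hat M,\delta I_{n-3}),\qquad\tilde Q_1=\mathrm{diag}(-\omega_1/2,\hat Q,-(1-\delta)I_{n-3}),$$

where, on the span of $e_2$ and $e_3$,

$$\hat M=I-(1-s)e_3e_3^T-\theta_1qq^T,\qquad\hat Q=d\,qq^T-(1-s)e_3e_3^T.$$

The first diagonal entry of $\hat M$ is positive, and $\det\hat M=sd-\theta_1\kappa(1-s)=\delta$. This gives (a).

As $s\to0$, uniformly in $\delta$, we have $\mathrm{Tr}(P\tilde Q_1)\to d$ and $\mathrm{Tr}(\hat M\hat Q)\to d^2$. Fix $s$ so that the first trace is positive and the second exceeds $d^2/2$. Then (b) holds.

Now let $\delta\to0$. The middle block of $Q_1$ has trace above $d^2/2$ and determinant $O(\delta)$, so its smaller eigenvalue is $O(\delta)$. The last block is also $O(\delta)$. The eigenvalue belonging to $e_1$ tends to $-s(d-s)/2<0$. Thus (c) holds for small $\delta$.

**Case 3: $\Theta<n-2$.** We use induction on $n$, noting that $n=2$ always falls under Case 1. Remove user $K$ and one dimension. Condition (7) still fails, because

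$$\theta_1+T-\theta_K\le\Theta<n-2,\qquad2\theta_1+\Theta-\theta_K\le\theta_1+\Theta<n-1.$$

Take an admissible configuration for the smaller system, and append a coordinate with $v_K=e_n$. The new diagonal entries of $M$ and $Q_1$ are $1-\theta_K$ and $-p_K(1-\theta_K)$, and $\mathrm{Tr}(P_K\tilde Q_K)=p_K/\gamma_K$. Conditions (a)–(c) hold for small $p_K>0$. ∎

## Appendix D: Proof of Proposition 5.1

### 1) Extracting one beam per user

If $W_kg_k=0$, then $g_k=\bar h_k$ and $W_k\bar h_k=0$, contradicting feasibility. So $b_k$ is well defined. We have $D_kg_k=0$ and, by Cauchy–Schwarz, $0\preceq D_k\preceq W_k$.

Let $\nu_k=\|W_k\|/(\|W_k\|+\tau_k)\in(0,1)$, so that $W_k\preceq\nu_kZ_k$. Completing the square in (4) gives

$$F_k(h)=F_k(g_k)+(h-g_k)^HZ_k(h-g_k),\qquad F_k(g_k)\ge0.$$

It follows that $h^HD_kh=(h-g_k)^HD_k(h-g_k)\le\nu_kF_k(h)$. Hence, for $h\in\mathcal U_k$,

$$|h^Hb_k|^2-\gamma_k\sigma_k^2\ \ge\ F_k(h)-h^HD_kh\ \ge\ \gamma_k'\,h^HW_{-k}h,\qquad\gamma_k':=(1-\nu_k)\gamma_k.\tag{14}$$

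Comparing the quadratic terms in (4) gives $Z_k\succeq\gamma_kW_{-k}$, and therefore $\nu_k\gamma_k\le\|W_k\|/\|W_{-k}\|$. With $\rho=\max_{k\ne m}\|W_k\|/\|W_m\|\in(0,1]$, we obtain

$$\gamma_k'\ge\gamma_k-\rho\quad(k\ne m),\qquad\rho\nu_m\le1/\gamma_m.\tag{15}$$

### 2) Transmit covariance

Let $V$ have columns $b_k$, $k\ne m$. Put $Y=D_m^{1/2}$ and $C=-Y^HZ_m^{-1}V$. The output beams other than $w_m$ are the columns of $(V+YC)/\sqrt{1+\alpha}$. We have

$$\|C\|^2\le\|Z_m^{-1/2}Y\|^2\,\|Z_m^{-1/2}V\|^2\le\nu_m/\gamma_m=\alpha.$$

Now $V+YC=[V\ \ Y]\left[\begin{smallmatrix}I\\C\end{smallmatrix}\right]$, and the second factor has squared norm at most $1+\alpha$. Thus $\sum_{k\ne m}w_kw_k^H\preceq VV^H+D_m$. Adding $b_mb_m^H$ proves the covariance bound.

### 3) SINR of user $m$

For $h\in\mathcal U_m$, put $h'=h-Z_m^{-1}D_mh$. Using $D_mg_m=0$ and $D_mZ_m^{-1}D_m\preceq D_m$, we get

$$F_m(h')=F_m(h)-2h^HD_mh+h^HD_mZ_m^{-1}D_mh\le F_m(h)-h^HD_mh.$$

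Inequality (4) holds at $h'$ even if $h'\notin\mathcal U_m$. Together with (14), it gives

$$\gamma_m\|(V+YC)^Hh\|^2=\gamma_m\|V^Hh'\|^2\le F_m(h')\le|h^Hb_m|^2-\gamma_m\sigma_m^2.$$

Hence $\mathrm{SINR}_m\ge\gamma_m$.

### 4) SINR of a user $k\ne m$

We claim that

$$\mathrm{SINR}_k\ge\frac{\gamma_k'-\alpha}{1+\alpha}.\tag{16}$$

We may assume $\gamma_k'>\alpha$. Fix $h\in\mathcal U_k$, and put $z=V^Hh$ and $y=Y^Hh$. Let $E$ be the projector onto the coordinate of $z$ belonging to user $k$. Set $z^\circ=(I-E)z$ and $q=z^\circ+C^Hy$. After rounding, the signal power is $|z_k+q_k|^2/(1+\alpha)$, and the interference plus noise is

$$\mathcal I=\frac{\|(I-E)q\|^2}{1+\alpha}+|h^Hb_m|^2+\sigma_k^2.$$

The matrix $G=[I-E\ \ C^H]$ maps the stacked vector $(z^\circ;y)$ to $q$, and $GG^H\preceq\Gamma:=(1+\alpha)I-E$. Thus $\|\Gamma^{-1/2}G\|\le1$, which gives

$$\frac{|q_k|^2}{\alpha}+\frac{\|(I-E)q\|^2}{1+\alpha}\le\|z^\circ\|^2+\|y\|^2.$$

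Also $h^HW_{-k}h\ge\|z^\circ\|^2+\|y\|^2+|h^Hb_m|^2$. So (14) implies $|z_k|^2\ge\gamma_k'(|q_k|^2/\alpha+\mathcal I)$. Applying Cauchy–Schwarz to $(\sqrt\alpha,\sqrt{\gamma_k'-\alpha})$ and $(|q_k|/\sqrt\alpha,\sqrt{\mathcal I})$ yields

$$|z_k|\ge|q_k|+\sqrt{(\gamma_k'-\alpha)\mathcal I}.$$

This proves (16).

Finally, write $\nu=\nu_m$. By (15), (16) and $\gamma_k,\gamma_m\ge\gamma_1$,

$$\frac{1+\mathrm{SINR}_k}{1+\gamma_k}\ge\frac{1-\rho/(1+\gamma_1)}{1+\nu/\gamma_1}=\theta_1\left(1-\frac{\rho+\nu-1}{\gamma_1+\nu}\right).$$

Since $\rho+\nu-1\le\rho\nu\le\min\{\nu,1/\gamma_1\}$,

$$\frac{\rho+\nu-1}{\gamma_1+\nu}\le\frac{\rho\nu}{\gamma_1+\rho\nu}\le\frac1{1+\gamma_1^2}.$$

This gives (9), and (10) follows. ∎

## Appendix E: Proof of Proposition 5.2

Write $\mathbb C^K=\mathbb C\oplus\mathbb C^r\oplus\mathbb C^{J-r}$. Let $(a_j;s_j)$, $j=2,\dots,K$, be the columns of the unitary $J\times J$ Fourier matrix, with $a_j\in\mathbb C^r$. Then $\|a_j\|^2=1/\gamma$.

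Put $c=1/(1+\gamma)$ and $\theta=1-c$. Fix a common noise power $0<\sigma^2\le c^2/2$ such that $\theta^2/(\theta-\theta^2+\sigma^2)>\gamma-\eta$. For large $L$, let $\zeta=\sqrt2L/c$ and

$$\bar h_1=(L;0;0),\qquad\varepsilon_1=L-1,\qquad\bar h_j=(0;a_j;\zeta s_j)\quad(j\ge2).$$

*Part 1.* Take $W_1=\gamma c^2\,\mathrm{diag}(1,I_r,0)$ and $W_j=u_ju_j^H$, where $u_j=(0;ca_j;s_j/\zeta)$. Then

$$\sum_kW_k=\mathrm{diag}(\gamma c^2,\,cI_r,\,\zeta^{-2}I_{J-r})\preceq I,$$

so the total power is at most $K$.

Every $h=(h^0;h^a;h^s)\in\mathcal U_1$ has $|h^0|\ge1$ and $\|h^s\|\le L$. The SINR of user 1 is therefore

$$\frac{\gamma c^2(|h^0|^2+\|h^a\|^2)}{c^2\|h^a\|^2+\|h^s\|^2/\zeta^2+\sigma^2}\ge\gamma.$$

For $j\ge2$, both $\bar h_j^Hu_j$ and $\bar h_j^H(\sum_kW_k)\bar h_j$ equal $c/\gamma+1-1/\gamma=\theta$. The nominal SINR is thus $\theta^2/(\theta-\theta^2+\sigma^2)>\gamma-\eta$. Choose $\varepsilon_j>0$ small enough to preserve this inequality throughout $\mathcal U_j$.

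*Part 2.* Suppose that, for arbitrarily large $L$, beamformers $w_k=(w_k^0;w_k^a;w_k^s)$ of total power at most $K/\eta$ give every user SINR at least $\gamma'=\gamma-1+\eta\ge\eta$.

The ball $\mathcal U_1$ contains $(2;x;0)$ whenever $\|x\|^2\le2L-3$. The signal of user 1 cannot vanish on these channels, so $\sqrt{2L-3}\,\|w_1^a\|<2|w_1^0|$. Its signal power on them is therefore at most $16K/\eta$. For each $j\ge2$, a suitable $x$ makes the interference from $w_j$ at least $(2L-3)\|w_j^a\|^2$. Hence

$$\|w_j^a\|^2\le\frac{16K}{\eta^2(2L-3)}\longrightarrow0.$$

Consider the $J\times J$ matrices with entries $H_{jl}=\bar h_j^Hw_l$ and $H'_{jl}=\zeta s_j^Hw_l^s$, for $j,l\ge2$. Their difference tends to zero, and $\mathrm{Rank}(H')\le J-r$.

Let $\theta'=\gamma'/(1+\gamma')$, and let $H_j$ denote row $j$ of $H$. The SINR constraints imply $|H_{jj}|^2\ge\theta'(\|H_j\|^2+\sigma^2)$. Since $\sigma>0$ is fixed, it follows that

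$$|H'_{jj}|^2\ge(\theta'-o(1))(\|H_j'\|^2+\sigma^2).$$

Let $\Pi$ be the orthogonal projector onto $\mathcal R(H'^H)$. Then $H'\Pi=H'$, so $|H'_{jj}|^2\le\Pi_{jj}\|H_j'\|^2$. Thus $\Pi_{jj}\ge\theta'-o(1)$. Summing over $j$ and letting $L\to\infty$ gives $J\theta'\le J-r$. This says that $\gamma'\le\gamma-1$, a contradiction. ∎
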